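\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Der}{\operatorname{D}}
\newcommand{\perf}{\operatorname{perf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rHom}{\operatorname{\mathbf{R}Hom}}
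\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Ddim}{\operatorname{Ddim}}
\newcommand{\Rdim}{\operatorname{Rdim}}
\newcommand{\LS}{\underline{\operatorname{Sdim}}}
\newcommand{\US}{\overline{\operatorname{Sdim}}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\op}{\textup{op}}

\begin{document}

\title{Serre Dimension and Diagonal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the lower Serre dimension of a smooth and proper differential graded algebra over a field of characteristic zero is at most its diagonal dimension. In characteristic zero, this settles the second of the two inequalities in the dimension conjecture of Elagin--Lunts. It is a special case of a vanishing theorem for Hochschild homology with coefficients in a perfect bimodule. As applications, we bound fractional Calabi--Yau dimensions by Loewy lengths, and we compute the diagonal dimension of all higher representation infinite algebras and of many tensor products of Dynkin quivers.
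\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The dimension $n$ of a smooth projective variety $X$ is reflected in its derived category in several ways. The $m$-th power of the Serre functor shifts objects by about $mn$. Rouquier \cite{Ro} showed that at least $n$ cones are needed to build all objects from a generator. It follows that at least $n$ cones are needed to build the diagonal of $X\times X$ from external products; see Ballard--Favero \cite{BF}. Each of these facts leads to an invariant of a smooth and proper differential graded algebra $A$. The first gives the lower and upper \emph{Serre dimensions} $\LS(A)\leq\US(A)$, which originate in the categorical entropy of \cite{DHKK}. The other two give the \emph{Rouquier dimension} $\Rdim(A)$ and the \emph{diagonal dimension} $\Ddim(A)$. Elagin--Lunts \cite[Conjecture 1.1]{EL} conjecture that
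\begin{equation}\label{eq:conjecture}
\Rdim(A)\leq \US(A)\leq \Ddim(A)\qquad\text{whenever }\LS(A)=\US(A).
\end{equation}

For varieties, the second inequality follows from Rouquier's theorem, and Olander \cite{Ol} showed that it is strict for curves of positive genus. Elagin \cite{El} computed the three dimensions in many noncommutative examples. The Serre dimension is known to be bounded by the global dimension of a finite-dimensional algebra, and by that of a stability condition; see \cite{EL}, \cite{KOT} and, for recent work, \cite{WZ}. These bounds need a t-structure, which a resolution of the diagonal does not provide. The argument for varieties does not extend either, because the Serre dimension can exceed the Rouquier dimension. To our knowledge, no bound on the Serre dimension in terms of the diagonal dimension was known in general.

In this note we prove that, over a field of characteristic zero,
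\begin{equation}\label{eq:main}
\LS(A)\leq\Ddim(A)
\end{equation}
for every smooth and proper differential graded algebra $A$; see Theorem \ref{thm:serre}. This contains the second inequality of (\ref{eq:conjecture}) and needs no assumption on $\US(A)$. We do not treat positive characteristic. We also prove nothing about the first inequality of (\ref{eq:conjecture}), which contains Orlov's conjecture \cite{Or}.

In related work, Pfeifer \cite{Pf} determines the Serre dimension of \emph{Serre cyclotomic} algebras. There, a tensor product of cones of bimodule maps vanishes, and this vanishing is unwound one triangle at a time. A bound on the diagonal dimension is a condition of a similar kind: up to Morita equivalence, it says that the canonical map from $A$ to a tensor power of $\Cone(A\otimes A\to A)$ vanishes; see Section \ref{sec:cones}. In Section \ref{sec:connective} we unwind this condition. We find that every Hochschild class comes from a connective algebra, with coefficients that are bounded below in terms of $\Ddim(A)$.

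In contrast to \cite{Pf}, our cones do not involve the Serre functor, so a second step is needed to reach its powers. In Section \ref{sec:frobenius} we use the Frobenius of topological Hochschild homology, which relates a bimodule to its $p$-th tensor power. The tools in that section are not new. They come from Kaledin's degeneration theorem \cite{Ka} and Mathew's treatment of it \cite{Ma}, which is based on \cite{NS}. For coefficients in a bimodule they go back to Lipshitz--Treumann \cite{LT} and Lawson \cite{La}. The two steps together prove (\ref{eq:main}) up to an additive constant, which we remove in Section \ref{sec:vanishing} by passing to tensor powers of $A$. Section \ref{sec:serre} contains the consequences for Serre functors and several classes of examples.

\subsection*{Setting}

Let $K$ be a field, and write $\otimes=\otimes_K$ and $D=\Hom_K(-,K)$. We shorten ``differential graded'' to ``dg''. Complexes are graded \emph{homologically}, so $K[a]$ lies in degree $a$. For a complex $X$ we set
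\[
\tp X:=\sup\{j\mid H_j(X)\neq0\},\qquad \bt X:=\inf\{j\mid H_j(X)\neq 0\},
\]
and we write $X_{\geq n}\subseteq X$ for the canonical truncation. It consists of all elements of degree $>n$ and the cycles of degree $n$.

Throughout, $A$ is a dg $K$-algebra with $H_*(A)\neq 0$ which is \emph{smooth} and \emph{proper}. This means that $A$ is perfect over $A^e:=A\otimes A^\op$ and that $H_*(A)$ is finite-dimensional. A dg bimodule then lies in $\perf(A^e)$ if and only if its total homology is finite-dimensional. For an object $G$ of a triangulated category, $\langle G\rangle_d$ consists of the direct summands of iterated extensions of $d+1$ objects, each of which is a finite direct sum of shifts of $G$. This is the indexing of \cite{EL}.

\section{Hochschild homology of bimodules}\label{sec:bimodules}

For $M\in\perf(A^e)$ and $m\geq1$, let $M^m$ be the $m$-fold derived tensor power of $M$ over $A$. We set
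\[
\tilde M:=\rHom_A(M,A),\qquad \HH(A,M):=A\lotimes_{A^e}M,
\]
and write $\HH_j(A,M)$ for the homology of the latter complex.

\begin{definition}
The \emph{upper} and \emph{lower shifting numbers} of $M\in\perf(A^e)$ are
\[
s^+(M):=\limsup_{m\to\infty}\frac{\tp M^m}{m},\qquad s^-(M):=\liminf_{m\to\infty}\frac{\bt M^m}{m}.
\]
\end{definition}

These invariants are studied in \cite[Section 6]{EL} and \cite{FF}. They satisfy $s^\pm(M[t])=s^\pm(M)+t$. A derived Morita equivalence changes $\tp M^m$ and $\bt M^m$ by amounts which are bounded independently of $m$. Hence it preserves $s^\pm(M)$, as well as $\HH(A,M)$.

Let $c\geq0$ be an integer. We say that $A$ has \emph{cells in degrees at most $c$} if it is a direct summand of a finite iterated extension of bimodules $A^e[t]$ with $t\leq c$. Such a $c$ exists because $A$ is smooth. The same definition makes sense over any base, and the property is preserved by base change.

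\begin{lemma}\label{lem:subadditive}
Suppose that $A$ has cells in degrees at most $c$. Let $M\in\perf(A^e)$ and $a_m:=\tp M^m+c$. Then $s^+(M)<0$ if and only if $a_m<0$ for some $m\geq1$. For such an $m$ and all $n\geq m$,
\[
\tp\HH(A,M^n)\leq-\lfloor n/m\rfloor+m\cdot\max(a_1,0).
\]
\end{lemma}
\begin{proof}
Replace the middle factor of $P\lotimes_AA\lotimes_AP'$, and the first factor of $A\lotimes_{A^e}P$, by the given iterated extension. This yields
\[
\tp(P\lotimes_AP')\leq\tp P+\tp P'+c,\qquad \tp\HH(A,P)\leq\tp P+c.
\]
Thus $a_{m+n}\leq a_m+a_n$ and $\tp\HH(A,M^n)\leq a_n$. If $a_m\leq-1$, division with remainder gives $a_n\leq-\lfloor n/m\rfloor+m\cdot\max(a_1,0)$. This proves the estimate and shows $s^+(M)\leq-1/m$. Conversely, if $s^+(M)<0$, then $a_m$ tends to $-\infty$.
\end{proof}

Let $\cN_A:=DA$ be the bimodule which represents the Serre functor of $\perf(A)$. It is invertible with inverse $\tilde\cN_A\simeq\rHom_{A^e}(A,A^e)$; see \cite{Sh}. For $M\in\perf(A^e)$ we therefore have
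\begin{equation}\label{eq:duality}
D\HH(A,M)\simeq\rHom_{A^e}(M,\cN_A),\qquad
\rHom_{A^e}(A,M\lotimes_A\cN_A)\simeq\HH(A,M).
\end{equation}

\begin{lemma}\label{lem:dual}
Let $M\in\perf(A^e)$. Then $\HH_{-j}(A,\tilde M)\cong D\HH_j(A,M)$ for all $j$, and $s^+(\tilde M)\leq-s^-(M)$.
\end{lemma}
\begin{proof}
As $M$ is perfect as a left dg module, $\rHom_A(M,\cN_A)\simeq\tilde M\lotimes_A\cN_A$. By (\ref{eq:duality}) and adjunction,
\[
D\HH(A,M)\simeq\rHom_{A^e}(A,\tilde M\lotimes_A\cN_A)\simeq\HH(A,\tilde M).
\]
Next, $\tilde M^m\simeq\rHom_A(A\lotimes_AM^m,A)$. By smoothness, this is a direct summand of a finite iterated extension of shifts of $\Hom_K(M^m,A)$, and the shifts do not depend on $m$. So $\tp\tilde M^m\leq-\bt M^m+C$ for a constant $C$.
\end{proof}

\subsection{Tensor products of cones}\label{sec:cones}

We recall the following definition from \cite{EL}.

\begin{definition}
The \emph{diagonal dimension} $\Ddim(A)$ is the least $d\geq0$ such that $A\in\langle E\otimes F\rangle_d$ in $\Der(A^e)$ for some $E\in\perf(A)$ and $F\in\perf(A^\op)$.
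\end{definition}

\begin{lemma}\label{lem:morita}
Let $d=\Ddim(A)$. Then $A$ is derived Morita equivalent to a smooth and proper dg algebra $B$ with $B\in\langle B^e\rangle_d$.
\end{lemma}
\begin{proof}
Choose $E$ and $F$ as in the definition. Write $(-)^\vee$ for the $A$-dual and set $T:=A\oplus E\oplus F^\vee$. This generates $\perf(A)$, and we take $B:=\rHom_A(T,T)^\op$. The induced equivalence $\Der(A^e)\simeq\Der(B^e)$ sends $A$ to $B$ and $T\otimes T^\vee$ to $B^e$. It remains to note that $E\otimes F$ is a direct summand of $T\otimes T^\vee$.
\end{proof}

Let $\Omega\simeq\Cone(\mu)[-1]$ be the kernel of the multiplication $\mu\colon A\otimes A\to A$. The map $\mu$ splits as a map of right dg modules, and $\Omega\cong\bar A\otimes A$ as a right dg module, where $\bar A:=A/K$. Let $\Omega^i$ be the $i$-fold tensor power of $\Omega$ over $A$, with $\Omega^0=A$. Applying $-\otimes_A\Omega^i$ gives exact sequences of dg bimodules
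\[
\eta_i\colon\qquad 0\to\Omega^{i+1}\to P_i\to\Omega^i\to0,\qquad
P_i:=A\otimes\Omega^i\cong A\otimes\bar A^{\otimes i}\otimes A.
\]
They split as sequences of complexes.

\begin{lemma}\label{lem:cones}
Suppose $A\in\langle A^e\rangle_d$. Then the composite
\[
A\to\Omega^1[1]\to\cdots\to\Omega^{d+1}[d+1]\simeq\Cone(\mu)\lotimes_A\cdots\lotimes_A\Cone(\mu)
\]
of the connecting morphisms of $\eta_0,\dots,\eta_d$ is zero in $\Der(A^e)$.
\end{lemma}
\begin{proof}
Each connecting morphism is zero on homology, so it annihilates all morphisms from shifts of $A^e$. By induction on $d$, a composite of $d+1$ such morphisms annihilates all morphisms from objects of $\langle A^e\rangle_d$; this is the usual ghost lemma, cf.\ \cite{Ro}. Apply it to the identity of $A$.
\end{proof}

\subsection{Connective covers}\label{sec:connective}

The truncation $A_{\geq0}$ is a dg subalgebra of $A$, and $M_{\geq n}$ is a dg bimodule over it. To retain more of $A$, we adjoin shifts before truncating. For $r\geq0$, set
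\[
E_r:=\End_K\Bigl(\bigoplus_{|a|\leq r}K[a]\Bigr),\qquad A(r):=E_r\otimes A,\qquad M(r):=E_r\otimes M.
\]
Morita invariance identifies $\HH(A(r),M(r))$ with $\HH(A,M)$.

It is convenient to treat all $r$ at once. Let $\cE$ be the dg category with set of objects $\bZ$ and $\cE(a,b):=\Hom_K(K[a],K[b])$. This space is spanned by an invertible morphism $\varepsilon_{a,b}$ of degree $b-a$, and $\varepsilon_{b,c}\,\varepsilon_{a,b}=\varepsilon_{a,c}$. Set $\cD:=\cE\otimes A$ and $\cM:=\cE\otimes M$. For any dg $A$-bimodule $P$, define
\[
P^\sharp(a,b):=(\cE(a,b)\otimes P)_{\geq0}=\cE(a,b)\otimes P_{\geq a-b}.
\]
Then $\cC:=A^\sharp$ is a dg subcategory of $\cD$, and $P^\sharp$ is a dg $\cC$-bimodule. The functor $(-)^\sharp$ preserves quasi-isomorphisms, direct sums, and those short exact sequences which split as sequences of complexes.

For $c,c'\in\bZ$, let $\cF_{c,c'}$ be the free dg $\cC$-bimodule given by $\cF_{c,c'}(a,b)=\cC(c',b)\otimes\cC(a,c)$. For every dg $\cC$-bimodule $\cQ$ we have $\cF_{c,c'}\lotimes_{\cC^e}\cQ\simeq\cQ(c',c)$.

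\begin{lemma}\label{lem:localization}
For every dg $A$-bimodule $P$, the natural map
\[
P^\sharp\lotimes_{\cC^e}\cM\to(\cE\otimes P)\lotimes_{\cD^e}\cM\simeq P\lotimes_{A^e}M
\]
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The arrow is defined for any dg $\cD$-bimodule in place of $\cM$, and its source and target commute with cones and direct sums in that variable. So we may replace $\cM$ by a free bimodule $\cD(c',-)\otimes\cD(-,c)$. This is the increasing union over $n\geq0$ of the dg $\cC$-bimodules
\[
\cD(c',-)_{\geq-n}\otimes\cD(-,c)_{\geq-n}\cong\cF_{c+n,\,c'-n}[-2n],
\]
where the isomorphism is given by composition with $\varepsilon_{c'-n,c'}$ and $\varepsilon_{c,c+n}$. The source of the arrow is therefore the union of the complexes
\[
P^\sharp(c'-n,c+n)[-2n]\cong(\cE(c',c)\otimes P)_{\geq-2n}.
\]
This union is $\cE(c',c)\otimes P$, which is the target.
\end{proof}

The point of the next lemma is that its bound does not depend on the degrees in which $V$ lies.

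\begin{lemma}\label{lem:free}
Let $P=A\otimes V\otimes A$ for a complex $V$. Let $\cQ$ be a dg $\cC$-bimodule with $\tp\cQ(a,b)\leq q$ for all $a,b$. Then
\[
\tp(P^\sharp\lotimes_{\cC^e}\cQ)\leq q+2.
\]
\end{lemma}
\begin{proof}
The complex $V$ is homotopy equivalent to a direct sum of shifts of $K$, so we may assume $V=K[t]$. Let $g\in P$ be the generator, of degree $t$. For $c\in\bZ$, the element
\[
g_c:=\varepsilon_{c,c-t}\otimes g\in P^\sharp(c,c-t)
\]
is a cycle of degree $0$. The morphisms $\varepsilon_{c,c+1}$ belong to $\cC$, and we have the relations
\[
\varepsilon_{c-t,c+1-t}\cdot g_c=(-1)^t\,g_{c+1}\cdot\varepsilon_{c,c+1}
\]
of degree $1$. These generators and relations define a complex of dg $\cC$-bimodules
\begin{equation}\label{eq:resolution}
0\to\bigoplus_{c\in\bZ}\cF_{c,c+1-t}[1]\to\bigoplus_{c\in\bZ}\cF_{c,c-t}\to P^\sharp\to0.
\end{equation}

Evaluate (\ref{eq:resolution}) at $(a,b)$ and take the homology of each term. The result decomposes according to the K\"unneth summands $H_v(A)\otimes H_u(A)$. Put $\alpha:=a-u$ and $\beta:=b+t+v$. The summand occurs
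\begin{itemize}
\item on the left once for each $c$ with $\alpha\leq c<\beta$,
\item in the middle once for each $c$ with $\alpha\leq c\leq\beta$,
\item on the right once if $\alpha\leq\beta$, and not at all otherwise.
\end{itemize}
Up to the signs of basis elements, the maps are those of the augmented chain complex of the interval $[\alpha,\beta]$ with vertices at the integers. Hence the sequence of homologies is exact, and $P^\sharp$ is quasi-isomorphic to the cone of the first map in (\ref{eq:resolution}).

It follows that $P^\sharp\lotimes_{\cC^e}\cQ$ is the cone of a map
\[
\bigoplus_c\cQ(c+1-t,c)[1]\to\bigoplus_c\cQ(c-t,c).
\]
Such a cone has no homology in degrees above $q+2$.
\end{proof}

\begin{proposition}\label{prop:lifting}
Suppose $A\in\langle A^e\rangle_d$, and let $M\in\perf(A^e)$. Every $x\in\HH_{d+2}(A,M)$ lies in the image of
\[
\HH_{d+2}(A(r)_{\geq0},M(r)_{\geq0})\to\HH_{d+2}(A(r),M(r))\cong\HH_{d+2}(A,M)
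\]
for some $r\geq0$.
\end{proposition}
\begin{proof}
Let $\cQ:=\cM/M^\sharp$, so that $\tp\cQ(a,b)\leq-1$ for all $a,b$. For $0\leq i\leq d+1$, set
\[
U_i:=H_{d+2-i}\bigl((\Omega^i)^\sharp\lotimes_{\cC^e}\cM\bigr),\qquad
V_i:=H_{d+2-i}\bigl((\Omega^i)^\sharp\lotimes_{\cC^e}\cQ\bigr).
\]
The sequences $\eta_i^\sharp$ are exact. Their connecting maps and the projection $\cM\to\cQ$ form a commutative diagram
\[
\begin{array}{ccccccc}
U_0&\longrightarrow&U_1&\longrightarrow&\cdots&\longrightarrow&U_{d+1}\\
\big\downarrow&&\big\downarrow&&&&\big\downarrow\\
V_0&\longrightarrow&V_1&\longrightarrow&\cdots&\longrightarrow&V_{d+1}.
\end{array}
\]
Lemma \ref{lem:localization} identifies $U_i$ with $H_{d+2-i}(\Omega^i\lotimes_{A^e}M)$, compatibly with the connecting maps. In particular $U_0=\HH_{d+2}(A,M)$, and the composite along the upper row is zero by Lemma \ref{lem:cones}.

For $0\leq i\leq d$, the kernel of $V_i\to V_{i+1}$ is a quotient of $H_{d+2-i}(P_i^\sharp\lotimes_{\cC^e}\cQ)$. This group vanishes by Lemma \ref{lem:free}, since $d+2-i\geq2$. So all maps in the lower row are injective, and the map $U_0\to V_0$ is zero.

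Now $U_0=\HH_{d+2}(\cC,\cM)$ and $V_0=\HH_{d+2}(\cC,\cQ)$. Therefore $x$ lifts to $\HH_{d+2}(\cC,M^\sharp)$. A Hochschild cycle representing the lift involves only the objects $-r,\dots,r$ for some $r$. It defines the required class.
\end{proof}

\subsection{The Frobenius}\label{sec:frobenius}

In this section we use ring spectra. We write $\bS$ for the sphere spectrum and $\wedge$ for the smash product, and we regard dg algebras over a commutative ring as $\mathbb E_1$-algebras over it. Smoothness and properness over an $\mathbb E_\infty$-ring are defined as over a field. The following spreading out result is due to To\"en \cite{To} for discrete rings; see \cite{Ma} for ring spectra.

\begin{lemma}\label{lem:spreading}
Write $K$ as a filtered colimit of $\mathbb E_\infty$-rings $S_\alpha$. Then $A$ is the base change of a smooth and proper $S_\alpha$-algebra for some $\alpha$. Any finite collection of objects, morphisms and equalities of morphisms in $\perf(A^e)$ descends as well, after enlarging $\alpha$.
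\end{lemma}
\begin{proof}
We recall the argument. Perfect modules over a filtered colimit of algebras, and the morphisms between them, are defined at a finite stage. This gives the second assertion.

A smooth and proper algebra is a compact object of the category of algebras, and a compact algebra is smooth \cite{TV}. Compact algebras descend along filtered colimits, so $A$ is the base change of a compact $S_\alpha$-algebra $A_\alpha$. The complex underlying $A$ descends to a perfect $S_\alpha$-module $V$. By compactness of $A_\alpha$, we may enlarge $\alpha$ so that the action map $A_\alpha\to\End_K(A)$ factors through $\End_{S_\alpha}(V)$. Then $V$ is an $A_\alpha$-module, and it is perfect since $A_\alpha$ is smooth. The perfect modules $V$ and $A_\alpha$ become equivalent over $K$, hence at a finite stage. At that stage $A_\alpha$ is proper.
\end{proof}

Fix a prime $p$, and let $(-)^{tC_p}$ be the Tate construction for the cyclic group $C_p$. For spectra $V$, the functor $V\mapsto(V^{\wedge p})^{tC_p}$ is exact, and it receives the natural \emph{Tate diagonal} $\Delta\colon V\to(V^{\wedge p})^{tC_p}$, which is the unit for $V=\bS$; see \cite[Section III.1]{NS}.

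Let $R$ be an $\mathbb E_1$-ring and $P$ an $R$-bimodule, with $p$-th tensor power $P^p$ over $R$. Rotation of the factors gives a $C_p$-action on the topological Hochschild homology $\THH(R,P^p)$. Applying $\Delta$ to the terms of the cyclic bar construction yields the \emph{Frobenius}
\[
\THH(R,P)\to\THH(R,P^p)^{tC_p};
\]
see \cite{La} and \cite{KMN}. We need two of its properties.
\begin{enumerate}[label=(F\arabic*)]
\item It is natural in the pair $(R,P)$.
\item Its composite with the inclusion of zero-simplices $P\to\THH(R,P)$ is $\Delta$, followed by the map induced by the equivariant inclusion $P^{\wedge p}\to\THH(R,P^p)$.
\end{enumerate}
Set $Y(R,P):=\THH(R,P^p)\wedge\bF_p$, and let
\[
\varphi\colon\THH(R,P)\to Y(R,P)^{tC_p}
\]
be the map induced by the Frobenius. Its target is a module over $\bF_p^{tC_p}$.

\begin{lemma}\label{lem:frobenius}
Let $R$ be a proper $\bS[1/N]$-algebra with $p\nmid N$, and let $P$ be a perfect $R$-bimodule. If $x\in\pi_*\THH(R,P)$ has non-zero image in $\pi_*(\THH(R,P)\wedge\bF_p)$, then $\varphi(x)\neq0$.
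\end{lemma}
\begin{proof}
We show that the linear extension
\begin{equation}\label{eq:linearized}
\THH(R,P)\wedge\bF_p^{tC_p}\to Y(R,P)^{tC_p}
\end{equation}
of $\varphi$ is an equivalence. This suffices, because the unit $\bF_p\to\bF_p^{tC_p}$ is split injective as a map of $\bF_p$-modules.

The source of (\ref{eq:linearized}) is exact in $P$, and so is the target. Indeed, a cofibre sequence $P'\to P\to P''$ induces a finite equivariant filtration of $Y(R,P)$. Its first and last subquotients are $Y(R,P')$ and $Y(R,P'')$. The others are sums indexed by non-constant words of length $p$ in $P'$ and $P''$. As $C_p$ permutes these words freely, these subquotients are induced from the trivial group, and their Tate constructions vanish.

We may therefore assume $P=R\wedge R$. The map $\mathrm{id}\wedge1\colon R\to P$ induces an equivalence $R\simeq\THH(R,P)$ and an equivariant equivalence $R^{\wedge p}\simeq\THH(R,P^p)$. By (F2), the map (\ref{eq:linearized}) becomes the case $V=R$ of the map
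\[
V\wedge\bF_p^{tC_p}\to(V^{\wedge p}\wedge\bF_p)^{tC_p}
\]
induced by $\Delta$. This is a transformation between exact functors of $V$. It is an equivalence for $V=\bS$, and both functors invert $\bS\to\bS[1/N]$. So it is an equivalence for all perfect $\bS[1/N]$-modules, in particular for $R$.
\end{proof}

\begin{proposition}\label{prop:connective_vanishing}
Let $K=\bQ$, and let $M\in\perf(A^e)$ with $s^+(M)<0$. Then the map
\[
\HH_*(A_{\geq0},M_{\geq0})\to\HH_*(A,M)
\]
is zero.
\end{proposition}
\begin{proof}
The $\mathbb E_\infty$-ring $\bQ$ is the filtered colimit of the rings $\bS[1/N]$. By Lemma \ref{lem:spreading}, the pair $(A,M)$ is the rationalization of a pair $(R,P)$, where $R$ is smooth and proper over $\bS[1/N]$ and $P$ is a perfect bimodule. The spectra $P^m$ and $\THH(R,P)$ are perfect over $\bS[1/N]$, so their integral homology is finitely generated over $\bZ[1/N]$.

Rationalization commutes with connective covers and with $\THH$. If the proposition fails, there is thus a class $y\in\pi_*\THH(R_{\geq0},P_{\geq0})$ whose image $x\in\pi_*\THH(R,P)$ is rationally non-zero. The Hurewicz image of $x$ is then not torsion, so it is non-zero modulo almost all primes. By Lemma \ref{lem:frobenius}, we have $\varphi(x)\neq0$ for almost all $p$.

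For $p\nmid N$, consider the dg $\bF_p$-algebra $A_p:=R\wedge\bF_p$ and its bimodule $M_p:=P\wedge\bF_p$. Base change gives
\[
Y(R,P)\simeq\HH(A_p,(M_p)^p).
\]
Choose $c$ such that $R$ has cells in degrees at most $c$. The same then holds for $A$ and all $A_p$. Choose $m$ with $\tp M^m+c<0$. For almost all $p$, the homology of $P$ and of $P^m$ has no $p$-torsion, and hence $\tp M_p=\tp M$ and $\tp\,(M_p)^m=\tp M^m$. For such $p\geq m$, Lemma \ref{lem:subadditive} over $\bF_p$ yields
\[
\tp Y(R,P)\leq-\lfloor p/m\rfloor+m\cdot\max(\tp M+c,0).
\]
As $m$ and $c$ do not depend on $p$, this is negative for large $p$.

On the other hand, $Y(R_{\geq0},P_{\geq0})$ is connective. For large $p$, the space of $\bF_p$-linear maps from it to $Y(R,P)$ is therefore contractible, and so are its homotopy fixed points. Hence the natural map $Y(R_{\geq0},P_{\geq0})\to Y(R,P)$ is equivariantly null, and it induces zero on Tate constructions. By (F1), the induced map sends $\varphi(y)$ to $\varphi(x)$. So $\varphi(x)=0$ for all large $p$, a contradiction.
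\end{proof}

\subsection{The vanishing theorem}\label{sec:vanishing}

We now combine Propositions \ref{prop:lifting} and \ref{prop:connective_vanishing}.

\begin{lemma}\label{lem:weak}
Let $K$ have characteristic zero and suppose $A\in\langle A^e\rangle_d$. If $M\in\perf(A^e)$ satisfies $s^+(M)<0$, then $\HH_{d+2}(A,M)=0$.
\end{lemma}
\begin{proof}
First let $K=\bQ$. Each $A(r)$ is smooth and proper, and $s^+(M(r))=s^+(M)<0$. By Proposition \ref{prop:connective_vanishing}, all the maps in Proposition \ref{prop:lifting} are zero. This proves the claim.

Next let $K$ be a number field. Then $K$ is a direct factor of the ring $K\otimes_\bQ K$. So $A^e$ is a direct factor of $A\otimes_\bQ A^\op$, and $A$ and $M$ are modules over this factor. Regarding $A$ as a dg $\bQ$-algebra therefore preserves all hypotheses and does not change $\HH(A,M)$.

Finally let $K$ be arbitrary. By Lemma \ref{lem:spreading}, the pair $(A,M)$ descends to a pair $(A_S,M_S)$ over a finitely generated $\bQ$-subalgebra $S\subseteq K$, such that $A_S$ is smooth and proper, $M_S$ is perfect and $A_S\in\langle A_S^e\rangle_d$. Choose $c$ such that $A_S$ has cells in degrees at most $c$, and then $m$ with $\tp M^m+c<0$. After inverting a non-zero element of $S$, the perfect complexes of $S$-modules $(M_S)^m$ and $\HH(A_S,M_S)$ have free homology. Their homology then commutes with base change.

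Let $F$ be the residue field of a maximal ideal of $S$, which is a number field. The fibre $(A_F,M_F)$ satisfies $A_F\in\langle A_F^e\rangle_d$ and $\tp\,(M_F)^m+c<0$. So $s^+(M_F)<0$ by Lemma \ref{lem:subadditive}, and the previous case gives
\[
\dim_K\HH_{d+2}(A,M)=\dim_F\HH_{d+2}(A_F,M_F)=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $A$ be a smooth and proper dg algebra over a field of characteristic zero, and let $M\in\perf(A^e)$. If $\HH_j(A,M)\neq0$, then
\[
s^-(M)-\Ddim(A)\;\leq\; j\;\leq\; s^+(M)+\Ddim(A).
\]
\end{theorem}
\begin{proof}
Let $d=\Ddim(A)$. By Lemma \ref{lem:morita} we may assume $A\in\langle A^e\rangle_d$. So $A$ is a direct summand, in $\Der(A^e)$, of a dg bimodule with a filtration indexed by $0,\dots,d$ whose subquotients are finite sums of shifts of $A^e$.

Let $n\geq1$, and form the tensor powers $B:=A^{\otimes n}$ and $L:=M^{\otimes n}$ over $K$. The tensor product filtration shows $B\in\langle B^e\rangle_{nd}$. The K\"unneth formula gives $\HH_{nj}(B,L)\neq0$ and $s^+(L)=n\,s^+(M)$. Thus $L':=L[nd+2-nj]$ satisfies $\HH_{nd+2}(B,L')\neq0$, and Lemma \ref{lem:weak} implies
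\[
0\leq s^+(L')=n\,(s^+(M)+d-j)+2.
\]
Since $n$ is arbitrary, $j\leq s^+(M)+d$.

By Lemma \ref{lem:dual}, the same bound applies to $\tilde M$ and $-j$. It reads $-j\leq s^+(\tilde M)+d\leq-s^-(M)+d$.
\end{proof}

\begin{example}
Both bounds are attained on the projective line, whose diagonal dimension is $1$. Let $M$ be the bimodule given by tensoring with a line bundle $\mathcal L$. Then $s^\pm(M)=0$. We have $\HH_1=H^0(\Omega^1_{\mathbb P^1}\otimes\mathcal L)\neq0$ for $\mathcal L=\mathcal O(2)$, and $\HH_{-1}=H^1(\mathcal L)\neq0$ for $\mathcal L=\mathcal O(-2)$.
\end{example}

\section{Serre dimension}\label{sec:serre}

From now on, $K$ has characteristic zero. In our notation, the lower and upper Serre dimensions of \cite{EL} are
\[
\LS(A)=s^-(\cN_A),\qquad\US(A)=s^+(\cN_A).
\]
We write $\HH^j(A)=\Hom_{\Der(A^e)}(A,A[j])$ and $\HH_j(A)=\HH_j(A,A)$.

\begin{theorem}\label{thm:serre}
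Let $A$ be a smooth and proper dg algebra over a field of characteristic zero, with $H_*(A)\neq0$. Then
\[
\LS(A)\leq\Ddim(A).
\]
More precisely, if $\HH^j(A)\neq0$, then
\[
\LS(A)-\Ddim(A)\;\leq\; j\;\leq\;\US(A)+\Ddim(A).
\]
In particular, the second inequality of \textup{(\ref{eq:conjecture})} holds.
\end{theorem}
\begin{proof}
By (\ref{eq:duality}) and the invertibility of $\cN_A$,
\[
D\HH_j(A,\cN_A)\cong\Hom_{\Der(A^e)}(\cN_A,\cN_A[j])\cong\HH^j(A).
\]
So the bounds on $j$ are the case $M=\cN_A$ of Theorem \ref{thm:vanishing}. The identity of $A$ is a non-zero element of $\HH^0(A)$, and $j=0$ gives the first claim.
\end{proof}

\begin{corollary}
We have $\HH_j(A)=0$ for $|j|>\Ddim(A)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:vanishing} to $M=A$, for which $s^\pm(M)=0$.
\end{proof}

\begin{example}
The upper Serre dimension admits no such bound. Let $A$ be the graded Kronecker algebra with arrows in degrees $0$ and $w\geq2$. The standard bimodule resolution of a path algebra gives $\Ddim(A)\leq1$ and $\HH^{w+1}(A)\neq0$. Theorem \ref{thm:serre} then shows $\US(A)\geq w$. Exact values for graded gentle algebras are computed in \cite{CES}.
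\end{example}

\subsection{Serre cyclotomic algebras}

Let $m,n\in\bZ$ with $n\neq0$. Following \cite{Pf}, the algebra $A$ is \emph{Serre cyclotomic} of dimension $(m,n)$ if there are bimodule morphisms $f_1,\dots,f_l\colon A\to\tilde\cN_A^n[m]$ with
\[
\Cone(f_l)\lotimes_A\cdots\lotimes_A\Cone(f_1)\simeq0.
\]
Here negative powers of $\tilde\cN_A$ are positive powers of $\cN_A$. For $l=1$ one obtains the fractionally Calabi--Yau algebras.

\begin{corollary}\label{cor:cyclotomic}
Suppose that the smooth and proper dg algebra $A$ is Serre cyclotomic of dimension $(m,n)$. Then $\Ddim(A)\geq m/n$.
\end{corollary}
\begin{proof}
By \cite[Corollary 2.3]{Pf}, the entropy of the Serre functor is the linear function $t\mapsto mt/n$. The two Serre dimensions are the asymptotic slopes of the entropy \cite[Proposition 6.13]{EL}, so both equal $m/n$. Now apply Theorem \ref{thm:serre}.
\end{proof}

\begin{example}
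A smooth and proper Calabi--Yau category of dimension $m$ has diagonal dimension at least $m$, whether or not it comes from a variety. The Kuznetsov component of a smooth hypersurface of degree $2\leq e\leq n$ in $\mathbb P^n$ is fractionally Calabi--Yau of dimension $(n+1)(e-2)/e$ by \cite{Ku}. Its diagonal dimension is therefore at least this number.
\end{example}

\subsection{Finite-dimensional algebras}

Let $A$ be a finite-dimensional algebra of finite global dimension. It is smooth because $K$ is perfect. Recall from \cite{HIO} that $A$ is \emph{$n$-representation infinite} if its global dimension is at most $n$ and $\tilde\cN_A^i[ni]$ has homology only in degree $0$ for all $i\geq0$.

\begin{proposition}
Let $A$ be a finite-dimensional algebra of finite global dimension and of Loewy length $\ell$.
\begin{enumerate}[label=(\roman*)]
\item We have $\LS(A)\leq\ell-1$. If $A$ is Serre cyclotomic of dimension $(m,n)$, for instance fractionally Calabi--Yau, then $m/n\leq\ell-1$.
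\item If $A$ is $n$-representation infinite, then $\Ddim(A)=n$ and $\ell\geq n+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $J$ be the radical of $A$ and $S:=A/J$. The $\ell$ bimodules $J^i/J^{i+1}$ are modules over the semisimple algebra $S\otimes S^\op$, hence direct summands of finite sums of copies of $S\otimes S$. As $S$ is perfect on both sides, $\Ddim(A)\leq\ell-1$. Part (i) now follows from Theorem \ref{thm:serre} and Corollary \ref{cor:cyclotomic}.

In (ii), the projective dimension of $A$ over $A^e$ equals the global dimension, so $\Ddim(A)\leq n$. By definition, $s^+(\tilde\cN_A)=-n$. By (\ref{eq:duality}), we have $\HH_0(A,\tilde\cN_A)\cong\HH^0(A)\neq0$. Theorem \ref{thm:vanishing} gives $n\leq\Ddim(A)\leq\ell-1$.
\end{proof}

\subsection{Tensor products of Dynkin quivers}

Let $Q_1,\dots,Q_n$ be Dynkin quivers with Coxeter numbers $h_1,\dots,h_n$, and let $A=KQ_1\otimes\cdots\otimes KQ_n$.

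\begin{proposition}\label{prop:dynkin}
We have
\[
n-\sum_{i=1}^n\frac{2}{h_i}\;\leq\;\Ddim(A)\;\leq\; n.
\]
In particular, $\Ddim(A)=n$ if $\sum_i1/h_i<1/2$.
\end{proposition}
\begin{proof}
The $h_i$-th power of the Serre functor of $KQ_i$ is the shift by $h_i-2$; see \cite{MY}. By the K\"unneth formula, $\LS(A)=\sum_i(1-2/h_i)$, and Theorem \ref{thm:serre} gives the lower bound. The upper bound holds since $A$ has a projective bimodule resolution of length at most $n$.
\end{proof}

\begin{example}
Let $n=2$ and $1/h_1+1/h_2<1/2$. Then $\Ddim(A)=2$, whereas $\Rdim(A)\leq1$. Indeed, the bimodule resolution of $KQ_1$ presents each object of $\perf(A)$ as the cone of a map between sums of objects $P\otimes X$, with $P$ projective over $KQ_1$ and $X\in\perf(KQ_2)$. Up to shift there are only finitely many indecomposable $P$ and $X$. So the lower bound in Proposition \ref{prop:dynkin} cannot be deduced from the inequality $\Rdim(A)\leq\Ddim(A)$.
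\end{example}

\begin{thebibliography}{DHKK}

\bibitem[BF]{BF} M.~Ballard and D.~Favero, \emph{Hochschild dimensions of tilting objects}, Int. Math. Res. Not. (2012).

\bibitem[CES]{CES} W.~Chang, A.~Elagin and S.~Schroll, \emph{Entropy of the Serre functor for partially wrapped Fukaya categories of surfaces with stops}, arXiv:2508.14860.

\bibitem[DHKK]{DHKK} G.~Dimitrov, F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. \textbf{621} (2014).

\bibitem[El]{El} A.~Elagin, \emph{Calculating dimensions of triangulated categories: path algebras, tensor powers and orbifold projective lines}, J. Algebra \textbf{592} (2022).

\bibitem[EL]{EL} A.~Elagin and V.~A.~Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra \textbf{569} (2021), arXiv:1901.09461.

\bibitem[FF]{FF} Y.-W.~Fan and S.~Filip, \emph{Asymptotic shifting numbers in triangulated categories}, arXiv:2008.06159.

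\bibitem[HIO]{HIO} M.~Herschend, O.~Iyama and S.~Oppermann, \emph{$n$-representation infinite algebras}, Adv. Math. \textbf{252} (2014).

\bibitem[Ka]{Ka} D.~Kaledin, \emph{Non-commutative Hodge-to-de Rham degeneration via the method of Deligne--Illusie}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem[KMN]{KMN} A.~Krause, J.~McCandless and T.~Nikolaus, \emph{Polygonic spectra and TR with coefficients}, arXiv:2302.07686.

\bibitem[KOT]{KOT} K.~Kikuta, G.~Ouchi and A.~Takahashi, \emph{Serre dimension and stability conditions}, Math. Z. \textbf{299} (2021).

\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. \textbf{753} (2019).

\bibitem[La]{La} T.~Lawson, \emph{Unwinding the relative Tate diagonal}, J. Topol. \textbf{14} (2021).

\bibitem[LT]{LT} R.~Lipshitz and D.~Treumann, \emph{Noncommutative Hodge-to-de Rham spectral sequence and the Heegaard Floer homology of double covers}, J. Eur. Math. Soc. \textbf{18} (2016).

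\bibitem[Ma]{Ma} A.~Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. \textbf{24} (2020).

\bibitem[MY]{MY} J.~Miyachi and A.~Yekutieli, \emph{Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. \textbf{129} (2001).

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[Ol]{Ol} N.~Olander, \emph{The diagonal dimension of curves}, preprint.

\bibitem[Or]{Or} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Pf]{Pf} C.~Pfeifer, \emph{Serre cyclotomic algebras}, arXiv:2512.19873.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008).

\bibitem[Sh]{Sh} D.~Shklyarov, \emph{On Serre duality for compact homologically smooth DG algebras}, arXiv:math/0702590.

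\bibitem[To]{To} B.~To\"en, \emph{Anneaux de d\'efinition des dg-alg\`ebres propres et lisses}, Bull. Lond. Math. Soc. \textbf{40} (2008).

\bibitem[TV]{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007).

\bibitem[WZ]{WZ} D.~Wu and N.~Zhang, \emph{The global dimension function on stability manifolds}, arXiv:2608.28187.

\end{thebibliography}

\end{document}
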